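\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\partial}
\newcommand{\db}{\overline\partial}
\newcommand{\LX}{\mathcal L_X}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Short proofs of two equidistribution theorems]
{Short proofs of the equidistribution theorems of Hsiao and Shao}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hsiao and Shao showed that zeros of random CR functions equidistribute on a
compact strongly pseudoconvex CR manifold with a transversal CR $S^1$ action.
We give a short proof by counting the roots of a one-variable polynomial of
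fixed degree. It needs neither a uniform lower bound for the Szeg\H{o} kernel
nor estimates of its derivatives, and it allows any ratios between the
Fourier modes.

The same two preliminary lemmas also give their theorem on zeros of random
holomorphic functions near a strongly pseudoconvex boundary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

Zeros of random sections of high powers of a positive line bundle are
asymptotically distributed according to the curvature. This is a theorem of
Shiffman--Zelditch \cite{SZ}. Rates of convergence were found by
Dinh--Sibony \cite{DS}, and singular metrics were treated by
Coman--Marinescu \cite{CM}. Hsiao--Shao \cite{HS} obtained analogues for CR
manifolds with circle action and for complex manifolds with boundary.
Later, Herrmann--Hsiao--Marinescu--Shen \cite{HHMS} proved related results
for different ensembles, defined by smooth spectral cut-offs of a Toeplitz
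operator, using semi-classical kernel expansions and variance estimates.
Here we reprove both main theorems of \cite{HS}, using only the values of
the Szeg\H{o} and Bergman kernels on the diagonal.

We begin with the CR case; further conventions are in Section~\ref{s:pre}.
Throughout the first part, $X$ is a compact, connected, strongly
pseudoconvex CR manifold of dimension $2n+1\geq3$, carrying a transversal CR
$S^1$ action with generator $T$. As in \cite{HS}, the set $X_{\rm reg}$ of
points with trivial stabilizer is assumed non-empty. We fix an invariant
Hermitian metric for which $T^{1,0}X$, $T^{0,1}X$ and $T$ are mutually
orthogonal and $|T|=1$. Its volume form $dv_X$ defines the $L^2$ inner
product. The spaces
\[
H^0_{b,m}(X)=\{u\in C^\infty(X):\ \db_bu=0,\ Tu=imu\}
\]
are finite dimensional and mutually orthogonal. Given positive integers
$\alpha$ and $1=k_0<k_1<\dots<k_{t-1}$, put
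\[
q_j=\alpha k_j,\qquad A_m(X)=\bigoplus_{j=0}^{t-1}H^0_{b,q_jm}(X).
\]
Let $\Omega(X)$ be the product of the unit spheres of the non-zero spaces
$A_m(X)$, and $d\mu$ the product of their uniform probability measures.
An element $u_m=\sum_ju_{m,j}$ of $A_m(X)$ has the holomorphic extension
\begin{equation}\label{e:v}
v_m(x,\eta)=\sum_{j=0}^{t-1}u_{m,j}(x)e^{-q_jm\eta}
\end{equation}
to the complex manifold $X\times\R$. We write $[v_m=0]$ for its zero
current, $\omega_0$ for the Reeb one form and $\LX$ for the Levi form.

\begin{theorem}\label{t:CR}
Let $\chi\in C_0^\infty(\R)$ have integral $1$, and let $\varepsilon_m>0$
satisfy $m\varepsilon_m\to0$. For $d\mu$-almost every
$\{u_m\}\in\Omega(X)$, the following holds for all
$f\in\Omega^{n-1,n-1}(X)$:
\[
\lim_{m\to\infty}\frac1m\Big\langle[v_m=0],\,f\wedge\omega_0\wedge
\frac1{\varepsilon_m}\chi\Big(\frac{\eta}{\varepsilon_m}\Big)d\eta\Big\rangle
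=\kappa\,\frac i\pi\int_X\LX\wedge f\wedge\omega_0,
\]
where
\[
\kappa=\frac{\sum_jq_j^{n+1}}{\sum_jq_j^n}
=\alpha\,\frac{1+k_1^{n+1}+\dots+k_{t-1}^{n+1}}{1+k_1^n+\dots+k_{t-1}^n}.
\]
\end{theorem}

This contains \cite[Theorem 1.1]{HS}. There $\alpha$ is the least common
multiple of the orders of the stabilizers, and the $k_j$ are constructed, by
induction over the orbit types, so that the Szeg\H{o} kernel function of
$A_m(X)$ is at least $cm^n$ everywhere. The expected zero current is then
computed term by term in local coordinates, using estimates for two
derivatives of the kernel near the singular orbits. We need none of these
steps.

\begin{remark}
The idea is that \eqref{e:v} is a polynomial in $w=e^{-m\eta}$ whose degree
is bounded independently of $m$. After one integration by parts, the pairing
in Theorem~\ref{t:CR} becomes an average over $x\in X$ of the number of its
roots in a disc of radius $1+o(1)$. This number is a bounded and almost
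everywhere continuous function of the $t$ coefficients. So it suffices to
know the limiting distribution of the coefficients as $x$ runs over $X$, and
concentration of measure shows that this distribution is Gaussian.
\end{remark}

We turn to the second theorem. Let $M$ be a relatively compact open set in a
Hermitian manifold $M'$ of complex dimension $n+1\geq2$, with smooth strongly
pseudoconvex boundary $X$. Write $M=\{r<0\}$, where $r$ is a smooth defining
function with $|dr|=1$ on $X$. In this setting
$\omega_0=J(dr)=i(\pr r-\db r)$, and $\LX$ is the associated Levi form. Fix
an orthonormal basis $g_1,g_2,\ldots\in C^\infty(\overline M)$ of the space
of $L^2$ holomorphic functions on $M$. For an increasing sequence
$\beta=\{b_k\}$ of positive integers, let $\Omega(M,\beta)$ be the product of
the unit spheres of the spaces ${\rm span}\{g_1,\dots,g_{b_k}\}$, and
$d\mu(\beta)$ the product of their uniform probability measures.

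\begin{theorem}[{\cite[Theorem 1.6]{HS}}]\label{t:dom}
There is a sequence $\beta$ with the following property. Let
$\psi\in C^\infty_0([-1,-\frac12])$ and $c_0=\int\psi$. For
$d\mu(\beta)$-almost every $\{u_k\}\in\Omega(M,\beta)$,
\[
\lim_{k\to\infty}\big\langle[u_k=0],\,2ikr\psi(kr)\,\phi\wedge\pr r\wedge\db r
\big\rangle=-(n+2)\frac{i}{2\pi}c_0\int_X\LX\wedge\omega_0\wedge\phi
\]
for all smooth $(n-1,n-1)$ forms $\phi$ on $\overline M$.
\end{theorem}

\begin{remark}
In \cite{HS}, the passage from expected to almost sure convergence is
referred to the variance argument of \cite{SZ}. That argument bounds the
variance of $\langle[v=0],\Psi\rangle$ by $C\|\pr\db\Psi\|_{L^1}^2$. For the
shrinking test forms above, this bound is in general of order
$(m\varepsilon_m)^{-2}$ for the normalized pairing in Theorem~\ref{t:CR}, and
of order $1$ in Theorem~\ref{t:dom} (see Lemma~\ref{l:id}). It is therefore
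not sufficient by itself, and we prove the almost sure statements in full.
\end{remark}

Several ingredients are borrowed. Deducing almost sure results on zeros from
the distribution of values at a random point, in the manner of
Salem--Zygmund \cite{SaZ}, is the strategy of Angst--Poly \cite{AP} and
Gass \cite{G} for real nodal sets. Concentration of measure was applied to
random holomorphic sections in \cite{SZ2}. The mean number of roots in
Lemma~\ref{l:poly} is a case of the Edelman--Kostlan formula \cite{EK}. Our
error term is handled by the second moment argument of \cite{SZ}, together
with the observation, as in \cite{CM}, that an $L^1$ bound for the logarithm
of the kernel is enough. The closing boundary computation in
Section~\ref{s:dom} is that of \cite{HS}.

Section~\ref{s:pre} contains the conventions and the two lemmas common to
both proofs. In Section~\ref{s:val} we find the distribution of the values
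of a random CR function. Theorems~\ref{t:CR} and~\ref{t:dom} are proved in
Sections~\ref{s:CR} and~\ref{s:dom}.

\section{Preliminaries}\label{s:pre}

\subsection{Standard notations and two lemmas}

The letter $C$ denotes constants independent of $m$ and $k$. These indices
are always taken large. If a holomorphic function $v$ vanishes identically
on no component of its domain, then $\log|v|$ is locally integrable, and the
Lelong--Poincar\'e formula \cite[Theorem 2.3.3]{MM} reads
\begin{equation}\label{e:LP}
\langle[v=0],\Psi\rangle=\frac i\pi\int\log|v|\;\pr\db\Psi
\end{equation}
for test forms $\Psi$. All our test forms are of the following kind.

\begin{lemma}\label{l:id}
Let $\rho$ be a smooth real function and $\Theta$ a smooth form with
$\pr\rho\wedge\Theta=\db\rho\wedge\Theta=0$. For $a\in C^\infty(\R)$,
\[
\pr\db\big(a(\rho)\Theta\big)
=a(\rho)\,\pr\db\Theta-a'(\rho)\,\pr\db\rho\wedge\Theta .
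\]
\end{lemma}

\begin{proof}
We have $\db(a(\rho)\Theta)=a(\rho)\db\Theta$. Apply $\pr$, and note that
$\db(\pr\rho\wedge\Theta)=0$ gives
$\pr\rho\wedge\db\Theta=-\pr\db\rho\wedge\Theta$.
\end{proof}

We write $\xi,\xi_0,\xi_1,\dots$ for independent random variables with
density $\pi^{-1}e^{-|z|^2}$ on $\C$. A standard Gaussian vector $u$ in a
finite dimensional Hilbert space has such coordinates in any orthonormal
basis. Then $u/\|u\|$ is uniform on the unit sphere. Since rescaling does
not change zeros, \emph{we take $u_m$ and $u_k$ to be standard Gaussian
vectors from now on}. The Gaussian concentration inequality \cite{L} says
that a real $\lambda$-Lipschitz function $I$ satisfies
\begin{equation}\label{e:conc}
\mathbb P\big(|I(u)-\E I(u)|>s\big)\leq2e^{-s^2/(2\lambda^2)},\qquad s>0.
\end{equation}

\begin{lemma}\label{l:conc}
For each $m$, let $u_m$ be a standard Gaussian vector in a space $A_m$, let
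$\nu_m$ be a measure of mass at most $C$, and let
$L_m:A_m\to L^2(\nu_m,\C^t)$ be linear. Let $\Phi_m(x,c)$ be measurable,
bounded for $c=0$, and $\lambda_m$-Lipschitz in $c\in\C^t$. Put
\[
I_m(u)=\int\Phi_m\big(x,(L_mu)(x)\big)\,d\nu_m(x).
\]
If $\lambda_m\|L_m\|=O(m^{-\delta})$ for some $\delta>0$, then
$I_m(u_m)-\E I_m(u_m)\to0$ almost surely.
\end{lemma}

\begin{proof}
By Cauchy--Schwarz, $I_m$ is $Cm^{-\delta}$-Lipschitz. Apply \eqref{e:conc}
to its real and imaginary parts, and use the Borel--Cantelli lemma.
\end{proof}

\subsection{CR manifolds}

In the setting of Theorem~\ref{t:CR}, the form $\omega_0$ annihilates
$T^{1,0}X\oplus T^{0,1}X$ and $\omega_0(T)=-1$. Forms in $\Omega^{p,q}(X)$
have zero contraction with $T$, and
$\LX=-\frac1{2i}d\omega_0\in\Omega^{1,1}(X)$. We pull these forms back to
$X\times\R$, whose holomorphic tangent bundle is
$T^{1,0}X\oplus\C(T-i\pr_\eta)$. There $d\eta+i\omega_0$ has type $(1,0)$,
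so
\begin{equation}\label{e:eta}
\pr\eta=\tfrac12(d\eta+i\omega_0),\qquad
\db\eta=\tfrac12(d\eta-i\omega_0),\qquad \pr\db\eta=-\LX .
\end{equation}
The set $X\setminus X_{\rm reg}$ has measure zero, being a countable union
of fixed point sets of non-trivial isometries of a connected manifold.

The signs in the two theorems correspond to orienting $X$ so that
$dv_X\wedge d\eta$, respectively $dv_X\wedge dr$, is positive for the
complex orientation. (In the second case the Stokes orientation is the
opposite one.)

\section{Szeg\H{o} kernel functions and value distribution}\label{s:val}

Let $S_m(x)=\sum_j|f_j(x)|^2$, where $\{f_j\}$ is an orthonormal basis of
$H^0_{b,m}(X)$. We use only the leading term of its known expansion; see
Herrmann--Hsiao--Li \cite[Theorems 1.1 and 1.6]{HHL}, or Dai--Liu--Ma
\cite{DLM} in the language of orbifolds.

\begin{theorem}\label{t:S}
There is a smooth function $b>0$ on $X$ such that, on $X_{\rm reg}$, we have
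$S_m\leq Cm^n$ and $m^{-n}S_m\to b$ pointwise.
\end{theorem}

The function $S_m$ may vanish on singular orbits. The next lemma is all the
control we need near them.

\begin{lemma}\label{l:log}
We have $\int_X|\log S_m|\,dv_X=o(m)$.
\end{lemma}

\begin{proof}
By Theorem~\ref{t:S}, for some $l$ there are non-zero $g\in H^0_{b,l}(X)$
and $\tilde g\in H^0_{b,l+1}(X)$, which we scale so that
$|g|,|\tilde g|\leq1$. Every $m\geq l^2$ can be written as $jl+j'(l+1)$ with
$0\leq j,j'\leq m$. Then $g^j\tilde g^{j'}\in H^0_{b,m}(X)$, so
\[
|g\tilde g|^{2m}\leq|g^j\tilde g^{j'}|^2
\leq\|g^j\tilde g^{j'}\|^2S_m\leq\vol(X)\,S_m .
\]
Hence $m^{-1}|\log S_m|\leq C-2\log|g\tilde g|$ on $X_{\rm reg}$. The right
side is integrable on $X$, because $g\tilde ge^{-(2l+1)\eta}$ is a non-zero
holomorphic function on the connected manifold $X\times\R$. The left side
tends to $0$ on $X_{\rm reg}$, and dominated convergence applies.
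\end{proof}

Define the random map $U_m:X\to\C^t$ and the random vector $G\in\C^t$ by
\[
U_m(x)=\frac{(u_{m,0}(x),\dots,u_{m,t-1}(x))}{\sqrt{b(x)m^n}},\qquad
G=\big(q_0^{n/2}\xi_0,\dots,q_{t-1}^{n/2}\xi_{t-1}\big).
\]
Let $\gamma$ be the law of $G$, and let $\sigma_m$ be the image of $dv_X$
under $x\mapsto(x,U_m(x))$.

\begin{theorem}\label{t:val}
Almost surely, $\sigma_m\to dv_X\otimes\gamma$ weakly on $X\times\C^t$.
\end{theorem}

\begin{proof}
Let $\Phi$ be a compactly supported Lipschitz function on $X\times\C^t$.
For $x\in X_{\rm reg}$, the coordinates of $U_m(x)$ are independent centered
complex Gaussians with variances $S_{q_jm}(x)/(b(x)m^n)\to q_j^n$. By
bounded convergence,
\[
\E\int\Phi\,d\sigma_m\longrightarrow\int\Phi\,d(dv_X\otimes\gamma).
\]
The linear map $u_m\mapsto U_m\in L^2(X,\C^t)$ has norm $O(m^{-n/2})$. So
Lemma~\ref{l:conc} shows that $\int\Phi\,d\sigma_m$ has the same limit
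almost surely. Apply this to a countable family of such $\Phi$ that is
uniformly dense in the compactly supported continuous functions. This gives
vague convergence, hence weak convergence, since all the measures have mass
$\vol(X)$.
\end{proof}

\section{Equidistribution on CR manifolds}\label{s:CR}

For $c\in\C^t\setminus\{0\}$ put
\[
P_c(w)=\sum_{j=0}^{t-1}c_jw^{q_j},\qquad
Q(c,w)=\re\frac{wP_c'(w)}{P_c(w)}.
\]
For $R>0$, let $N(c,R)$ be the number of roots of $P_c$ in $|w|<R$ plus half
the number on $|w|=R$, counted with multiplicity. Set $N(0,R)=0$. Thus
$0\leq N\leq q_{t-1}$.

\begin{lemma}\label{l:poly}
For $c\neq0$ and $R>0$,
\begin{equation}\label{e:mean}
\int_0^{2\pi}Q(c,Re^{i\theta})\frac{d\theta}{2\pi}=N(c,R),\qquad
\int_0^{2\pi}|Q(c,Re^{i\theta})|\frac{d\theta}{2\pi}\leq q_{t-1}.
\end{equation}
Moreover, $N$ is continuous at $(c,1)$ for $\gamma$-almost every $c$, and
$\E N(G,1)=\kappa$.
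\end{lemma}

\begin{proof}
The function $Q(c,w)$ is the sum, over the roots $\zeta$ of $P_c$, of
\[
\re\frac{w}{w-\zeta}=\frac12+\frac12\,\frac{|w|^2-|\zeta|^2}{|w-\zeta|^2}.
\]
On $|w|=R$ the last fraction is a Poisson kernel, zero, or minus a Poisson
kernel, according as $|\zeta|<R$, $|\zeta|=R$ or $|\zeta|>R$. This proves
\eqref{e:mean}.

Given $c_1,\dots,c_{t-1}$, the values of $c_0$ for which $P_c$ has a root on
the unit circle lie on a smooth curve, which is a null set. For all other
$c$, Rouch\'e's theorem shows that $N$ is constant near $(c,1)$.

Finally, fix $w$ with $|w|=1$ and put $W=wP_G'(w)-\kappa P_G(w)$. The
centered, jointly complex Gaussian variables $W$ and $P_G(w)$ have
covariance $\sum_j(q_j-\kappa)q_j^n=0$, so they are independent. As
$1/P_G(w)$ is integrable, $\E(W/P_G(w))=0$, and so $\E Q(G,w)=\kappa$.
Averaging over $w$, by \eqref{e:mean} and Fubini's theorem, we get
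$\E N(G,1)=\kappa$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t:CR}]
Put $\chi_m(\eta)=\varepsilon_m^{-1}\chi(\eta/\varepsilon_m)$ and
$\Theta=f\wedge\omega_0\wedge d\eta$, and define $h\in C^\infty(X)$ by
$\frac i\pi\LX\wedge f\wedge\omega_0=h\,dv_X$. By \eqref{e:eta},
Lemma~\ref{l:id} applies with $\rho=\eta$. Together with \eqref{e:LP} it
gives $\frac1m\langle[v_m=0],\chi_m\Theta\rangle=I_m+J_m$, where
\[
I_m=\frac{i}{\pi m}\int\chi_m\log|v_m|\;\pr\db\Theta,\qquad
J_m=\frac1m\iint\chi_m'\log|v_m|\;h\,dv_X\,d\eta .
\]

\emph{Step 1: $I_m\to0$.} Write $v_m=\sqrt{F_m}\,Z_m$ with
$F_m=\sum_jS_{q_jm}(x)e^{-2q_jm\eta}$. For almost every $(x,\eta)$, the
variable $Z_m(x,\eta)$ has the law of $\xi$. On the support of $\chi_m$ the
product $m\eta$ is bounded, so there
$|\log F_m|\leq C+\sum_j|\log S_{q_jm}|$. Since $\pr\db\Theta$ is bounded,
Lemma~\ref{l:log} gives
\[
|I_m|\leq C_f\Big(o(1)+\frac{Y_m}m\Big),\qquad
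Y_m=\iint|\chi_m|\,\big|\log|Z_m|\big|\,dv_X\,d\eta .
\]
By Cauchy--Schwarz, $\E Y_m^2\leq C\,\E(\log|\xi|)^2<\infty$. Thus
$\sum_mY_m^2/m^2$ has finite expectation, and $Y_m/m\to0$ almost surely.

From now on, fix a sequence $\{u_m\}$ for which $Y_m/m\to0$ and the
conclusion of Theorem~\ref{t:val} holds. Neither condition involves $f$.

\emph{Step 2: $J_m$ counts roots.} Since $v_m\not\equiv0$, we have
$U_m\neq0$ almost everywhere. From
$u_{m,j}(e^{i\theta/m}\circ x)=e^{iq_j\theta}u_{m,j}(x)$ we get
\[
Q\big(U_m(e^{i\theta/m}\circ x),R\big)=Q\big(U_m(x),Re^{i\theta}\big).
\]
In an integral over $X$ we may replace $x$ by $e^{i\theta/m}\circ x$ and
average over $\theta\in[0,2\pi]$, because $dv_X$ is invariant. By
\eqref{e:mean}, this shows first that
$\int_X|Q(U_m,R)|\,dv_X\leq q_{t-1}\vol(X)$. As
$h(e^{i\theta/m}\circ x)=h(x)+O(1/m)$, it also shows that
\begin{equation}\label{e:QN}
\int_XQ(U_m,R)\,h\,dv_X=\int_XN(U_m,R)\,h\,dv_X+O(1/m),
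\end{equation}
uniformly in $R>0$.

By \eqref{e:v}, $\pr_\eta\log|v_m|=-m\,Q(U_m,e^{-m\eta})$ where $v_m\neq0$.
We have just seen that this function is locally integrable, and it dominates
the $\eta$-derivative of $\frac12\log(|v_m|^2+\delta)$ for every $\delta>0$.
Letting $\delta\to0$ justifies an integration by parts in $J_m$. With
$\eta=\varepsilon_ms$ and \eqref{e:QN}, we obtain
\begin{equation}\label{e:J}
J_m=\int_\R\chi(s)\int_XN\big(U_m(x),e^{-m\varepsilon_ms}\big)\,h(x)\,dv_X\,ds
+O(1/m).
\end{equation}

\emph{Step 3: the limit.} Fix $s$. Then $R_m=e^{-m\varepsilon_ms}\to1$, so
$\sigma_m\otimes\delta_{R_m}$ converges weakly to
$dv_X\otimes\gamma\otimes\delta_1$. By Lemma~\ref{l:poly}, the bounded
function $h(x)N(c,R)$ is continuous almost everywhere for the limit measure.
By the portmanteau theorem, the inner integral in \eqref{e:J} tends to
\[
\E N(G,1)\int_Xh\,dv_X=\kappa\,\frac i\pi\int_X\LX\wedge f\wedge\omega_0 .
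\]
The inner integral is bounded uniformly in $m$ and $s$, and $\int\chi=1$.
So $J_m$ has the same limit.
\end{proof}

\section{Equidistribution near a strongly pseudoconvex boundary}\label{s:dom}

We now work in the setting of Theorem~\ref{t:dom}. The Bergman kernel
function $B=\sum_j|g_j|^2$ is continuous on $M$. Its boundary behavior is
given by the classical theorem of Fefferman \cite{F} and Boutet de
Monvel--Sj\"ostrand \cite{BS}; for domains in manifolds see also
\cite[Part II]{H}.

\begin{theorem}\label{t:B}
There are $F,\tilde F\in C^\infty(\overline M)$, with $F>0$ on $X$, such
that $B=F\,(-r)^{-n-2}+\tilde F\log(-r)$.
\end{theorem}

The shell $\Sigma_k=\{-\frac1k\leq r\leq-\frac1{2k}\}$ is compact. By Dini's
theorem we can choose $b_1<b_2<\cdots$ so that
$B_k=\sum_{j\leq b_k}|g_j|^2$ satisfies $B-1\leq B_k\leq B$ on $\Sigma_k$.
This defines $\beta$, independently of $\psi$. By Theorem~\ref{t:B},
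\begin{equation}\label{e:Bk}
\log B_k=\log F-(n+2)\log(-r)+o(1)\quad\text{uniformly on }\Sigma_k .
\end{equation}
Let $\nu_k$ be $k$ times the volume measure on $\Sigma_k$; its mass is
bounded. At each point of $\Sigma_k$, the variable $Z_k=u_k/\sqrt{B_k}$ has
the law of $\xi$.

\begin{lemma}\label{l:shell}
Let $\ell(z)$ be either $\log|z|$ or $|\log|z||$, and let $h_k$ be
non-random, uniformly bounded measurable functions. Almost surely,
\[
\int\big(\ell(Z_k)-\E\ell(\xi)\big)h_k\,d\nu_k\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
Put $\tau=k^{-2/3}$ and $\ell_k(z)=\ell(\max\{|z|,\tau\})$. This function is
$k^{2/3}$-Lipschitz. By \eqref{e:Bk}, the map $u_k\mapsto Z_k\in L^2(\nu_k)$
has norm at most $Ck^{-(n+1)/2}\leq C/k$. So Lemma~\ref{l:conc} proves the
assertion with $\ell_k$ in place of $\ell$. Moreover,
\[
\E|\ell(\xi)-\ell_k(\xi)|\leq\E\log^+\frac{\tau}{|\xi|}
=\int_0^\tau\mathbb P(|\xi|<s)\frac{ds}s\leq\tau^2=k^{-4/3}.
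\]
Hence $\sum_k\int|\ell(Z_k)-\ell_k(Z_k)|\,d\nu_k$ has finite expectation,
and the error made in replacing $\ell$ by $\ell_k$ tends to $0$ almost
surely.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t:dom}]
Since $2i\,\pr r\wedge\db r=\omega_0\wedge dr$, the test form is
$\Psi_k=kr\psi(kr)\,\phi\wedge\omega_0\wedge dr$. By Lemma~\ref{l:id} with
$\rho=r$, we have $\pr\db\Psi_k=h_k\,d\nu_k$ with
$|h_k|\leq C\|\phi\|_{C^2}$. By Stokes' theorem, $\int h_k\,d\nu_k=0$. So for
each $\phi$, Lemma~\ref{l:shell} gives almost surely
\begin{equation}\label{e:Z}
\int\log|Z_k|\;\pr\db\Psi_k\longrightarrow0 .
\end{equation}
The same lemma shows that $\int|\log|Z_k||\,d\nu_k$ is almost surely
bounded. The integrals in \eqref{e:Z} are then equicontinuous in $\phi$ for
the $C^2$ norm. By separability, \eqref{e:Z} almost surely holds for all
$\phi$ at once.

Now insert $\log|u_k|=\log|Z_k|+\frac12\log B_k$ in \eqref{e:LP}, and use
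\eqref{e:Z} and \eqref{e:Bk}. Since $\pr\db\Psi_k$ has bounded mass,
integration by parts gives
\[
\langle[u_k=0],\Psi_k\rangle
=\frac i{2\pi}\int\pr\db\big(\log F-(n+2)\log(-r)\big)\wedge\Psi_k+o(1).
\]
The term with $\log F$ is $O(\vol\Sigma_k)=O(1/k)$. As
$\pr r\wedge\Psi_k=0$, we have
\[
\int\pr\db\log(-r)\wedge\Psi_k
=\int k\psi(kr)\,\pr\db r\wedge\phi\wedge\omega_0\wedge dr
\longrightarrow c_0\int_X\pr\db r\wedge\phi\wedge\omega_0 .
\]
Finally $\pr\db r=-\frac1{2i}d\omega_0$, so
$\pr\db r\wedge\omega_0=\LX\wedge\omega_0$ on $X$. This gives the stated
limit.
\end{proof}

\end{document}
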